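\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Fluctuations in Evolving Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a product state, extensive observables fluctuate like sums of independent random variables. Whether this survives time evolution is a basic question about quantum quenches, and the answer limits what analog devices such as annealers can output. For general interactions, Gaussian bounds have required a very short time on a graph of bounded degree, or the strict light cone of a circuit.

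We show that this behavior survives for every finite time. We allow any few-body Hamiltonian or Lindblad dynamics with bounded interaction strength per site, and assume no geometry. At time $t$, the moment generating function of every extensive observable has no zeros in a disc of radius $e^{-O(1+t)}$, independent of the number of sites, and the outcome of measuring all sites satisfies Gaussian concentration. The exponential dependence on time is necessary. We deduce a Berry--Esseen theorem with the optimal rate and a large deviation principle near the mean. For interactions of bounded strength, our results answer a question of Anshu and Metger on dense Hamiltonian evolutions.
\end{abstract}

\section{Introduction}
Limit theorems for quantum spin systems go back at least to Goderis and Vets~\cite{GV}. For product states and high-temperature equilibrium states there is now a detailed theory, which includes central limit theorems, Chernoff bounds and large deviations, see e.g.~\cite{HMH,NR,KS}. Estimates of this kind underlie the equivalence of ensembles~\cite{BC}, lower bounds for state preparation~\cite{EH}, and limitations of variational algorithms~\cite{BKKT,DMRF}.

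For states produced by a dynamics, Gaussian estimates have come from one of two sources:
\begin{itemize}
\item cluster expansions, which converge only up to a small time determined by the degree of the interaction graph~\cite{WA}, and
\item strict light cones, which shallow circuits have and continuous-time evolutions lack~\cite{AM}.
\end{itemize}
Outside these regimes, the general results give polynomial, exponential or stretched exponential tails~\cite{Kuw,Ans,MKB,DMRF,AM}. Anshu and Metger~\cite[Section 1.2]{AM} asked whether Gaussian concentration holds for dense evolutions, in which every pair of sites may interact, and whether it extends to logarithmically many layers. Finer questions, such as the sharp rate in the central limit theorem or the existence of a rate function, call for more than a tail bound.

We resolve these questions at all times, for every few-body dynamics in which the total strength acting on each site is bounded. The dynamics may be time dependent, dissipative, and long-range or all-to-all. The main result is a Lee--Yang type theorem: the zeros of the moment generating function of an extensive observable cannot reach the origin in finite time, however large the system.

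We give two applications. After a translation invariant quench, in any dimension, the limiting cumulant generating function exists and is analytic near zero. A symmetric annealer run for constant time produces an output close to a given assignment only with exponentially small probability, with or without noise.

\section{Definitions and Main Results}
We begin by fixing the model.

\paragraph{Spin systems.}
There are $n$ sites, each with Hilbert space $\mathbb C^q$. None of our constants depends on $q$. We write $\cA$ for the algebra of operators on $(\mathbb C^q)^{\otimes n}$, $I$ for its unit, and $\|\cdot\|$ for the operator norm. An operator is \emph{supported on} $S\subseteq[n]$ if it acts as the identity on the other sites. A linear map $\Phi:\cA\to\cA$ is supported on $S$ if $\Phi(X)=\sum_l V_lXV_l'$ with all $V_l,V_l'$ supported on $S$. Its norm as a map on $(\cA,\|\cdot\|)$ is $\|\Phi\|$. We regard a state $\omega$ as a linear functional on $\cA$.

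\paragraph{Dynamics.}
The generator is a finite sum $\cL(t)=\sum_a\cL_a(t)$ of terms
\[
\cL_a(X)=i[h_a,X]+L_a^*XL_a-\tfrac12\left(L_a^*L_aX+XL_a^*L_a\right).
\]
Here $h_a=h_a^*$ and $L_a$ are supported on a set $S_a$ and are piecewise continuous in $t$. The \emph{strength} of the term is $J_a=\|h_a\|+\|L_a\|^2$, so that $\|\cL_a\|\le 2J_a$. The state evolves by $\frac{d}{dt}\omega_t=\omega_t\circ\cL(t)$. Hamiltonian dynamics is the case where all $L_a$ vanish. The evolution generated by any subfamily of the $\cL_a$ is unital and completely positive. In particular it preserves the operator order and is a contraction for $\|\cdot\|$.

\paragraph{Measurements.}
Fix an orthonormal basis at each site. We write $\mu_t$ for the law on $[q]^n$ of the outcome of measuring all sites in the state $\omega_t$. A function on $[q]^n$ is \emph{$1$-Lipschitz} if changing one coordinate changes its value by at most $1$. We also measure observables whose terms do not commute.

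\begin{definition}
An \emph{extensive $k$-body observable} is a finite sum $A=\sum_bA_b$ of Hermitian operators, each supported on a nonempty set $S_b$ of at most $k$ sites, such that $\sum_{b:\,j\in S_b}\|A_b\|\le1$ for every site $j$.
\end{definition}
Such an observable has $\|A\|\le n$. Probabilities involving $A$ refer to its spectral measure in the state $\omega_t$.

\subsection{Main Results}
Our hypotheses involve no distance between sites and no bound on the number of terms acting on a site. Section~\ref{sec:examples} lists some models that satisfy them.

\begin{assumption}\label{ass}
For some integer $k\ge1$ and some $g>0$:
\begin{enumerate}
\item The initial state $\omega_0$ is a product state, pure or mixed.
\item Every $S_a$ is nonempty and has at most $k$ sites.
\item At all times, $\sum_{a:\,j\in S_a}J_a\le g$ for every site $j$.
\end{enumerate}
\end{assumption}
Throughout the paper we put
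\begin{equation}\label{eq:constants}
\gamma=kg,\qquad R=R(t)=\frac{e^{-46\gamma t}}{1500\,k^2},\qquad v=v(t)=7k\,e^{24\gamma t}.
\end{equation}

\begin{theorem}[Theorem~\ref{thm:zero} below]
Under Assumption~\ref{ass}, for every $t\ge0$ and every extensive $k$-body observable $A$,
\[
\omega_t(e^{sA})\ne0\qquad\text{for all complex $s$ with } |s|\le R(t).
\]
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:cumulants} below]
In the same setting, the cumulants of $A$ satisfy $|\kappa_m|\le 2n\,m!\,R^{1-m}$ for all $m\ge1$, and
\[
\Pr[\,|A-\kappa_1|\ge x\,]\le 2e^{-Rx^2/(16n)}\qquad(x\ge0).
\]
If $\sigma^2=\kappa_2>0$, the Kolmogorov distance from $(A-\kappa_1)/\sigma$ to a standard Gaussian is at most $60n/(R^2\sigma^3)$.
\end{theorem}
For fixed $t$ and variance of order $n$, the last bound is $O(n^{-1/2})$, as for independent summands. When all sites are measured, we obtain concentration for every Lipschitz function, whatever its degree.

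\begin{theorem}[Theorem~\ref{thm:conc} below]
Under Assumption~\ref{ass}, for every $t\ge0$ and every $1$-Lipschitz $f:[q]^n\to\mathbb R$,
\[
\mu_t\big(|f-\E_{\mu_t}f|\ge x\big)\le 2e^{-x^2/(4vn)}\qquad(x\ge0).
\]
\end{theorem}

The proofs follow the weight $W=e^{sA}$ or $W=e^{sf}$ in the Heisenberg picture. This operator is exponentially large, but its local logarithmic derivatives $[V,W]W^{-1}$ are small, and we show that they stay small. For complex $s$ we measure them in a norm that sums nested commutators of all orders, with a weight $y$ for each commutator. Moving these commutators past the generator costs one derivative in $y$, with a coefficient of order $y$. It is therefore enough to let $y$ decrease exponentially, and $y$ never reaches zero. This is why no restriction on time appears.

\subsection{Applications to quenches and annealing}
Consider translation invariant families of time-independent terms $\cL_a$ and $A_b$ on $\mathbb Z^d$, with finitely many terms for each support. Suppose that they obey the bounds on support size and strength given above; no rate of decay is required. On the box $\{1,\dots,N\}^d$, keep the terms supported in the box and start every site in the same fixed state. Let $\omega_t^N$ and $A_N$ be the resulting state and observable. We call this a \emph{translation invariant quench}.

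\begin{corollary}[Corollary~\ref{cor:ldp} below]
For a translation invariant quench and every $t\ge0$, the limit
\[
\lambda(s)=\lim_{N\to\infty}N^{-d}\log\omega_t^N(e^{sA_N})
\]
exists and is analytic in $|s|<R(t)$. If $\lambda''(0)>0$, then for $0<s<R(t)$ and $x=\lambda'(s)$,
\[
\lim_{N\to\infty}N^{-d}\log\Pr[A_N\ge xN^d]=\lambda(s)-sx.
\]
\end{corollary}

For annealers, concentration prevents the output from being split between two distant sets.

\begin{corollary}[Corollary~\ref{cor:sets} below]
Under Assumption~\ref{ass}, if $U,U'\subseteq[q]^n$ are at Hamming distance at least $\delta n$, then
\[
\mu_t(U)\,\mu_t(U')\le e^{-\delta^2n/(8v)}.
\]
\end{corollary}
Suppose that $q=2$ and that $\mu_t$ is invariant under flipping all bits, as in the standard annealing algorithm for Max-Cut. Following the symmetry argument of~\cite{BKKT}, let $U$ be the ball of radius $(1-\delta)n/2$ around any assignment, and let $U'$ be its image under the flip. Then $\mu_t(U)\le e^{-\delta^2n/(16v)}$. For fixed $\delta,k,g$, this is $e^{-\Omega(n)}$ at constant time, and is still $e^{-\Omega(\sqrt n)}$ at time $(\log n)/(48\gamma)$.

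\subsection{Comparison to Earlier Results on Evolved States}
The closest result is that of Wild and Alhambra~\cite{WA}. For Hamiltonians of bounded degree, they prove convergence of a cluster expansion and deduce Gaussian tails for local observables. They need the time to be below a constant determined by the degree. Our theorems remove the restrictions on the time and on the degree, and they allow dissipation. For longer times the following was known.
\begin{enumerate}
\item Moosavian, Kahani and Beigi~\cite{MKB} and De Palma, Marvian, Rouz\'e and Stilck Fran\c ca~\cite{DMRF} bound variances for Hamiltonian dynamics of bounded degree, which gives Chebyshev tails. The Gaussian bounds for noisy circuits in~\cite{DMRF} are centered at the fixed point of the noise, and apply to deviations beyond a threshold set by the divergence from that fixed point.
\item Kuwahara~\cite{Kuw} allows long-range Hamiltonians of bounded strength and obtains exponential tails on the scale $\sqrt n$. Anshu~\cite{Ans} obtains stretched exponential tails for lattice states with a finite correlation length.
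\item Anshu and Metger~\cite{AM} prove Gaussian concentration for shallow unitary circuits. For dense evolutions with $o(\log\log n)$ layers, each generated by a commuting Hamiltonian, they bound the probability of a macroscopic deviation by $e^{-\Omega(n^{1/8})}$.
\item On lattices, the Berry--Esseen theorem of Cramer, Brand\~ao, Gu\c t\u a, Alhambra and Scandi~\cite{CBGAS}, see also~\cite{BC}, applies to states with exponentially decaying correlations and loses a polylogarithmic factor. They obtain the rate $n^{-1/2}$ for product states.
\end{enumerate}
Tail bounds, even Gaussian ones, do not by themselves give a zero-free disc, a central limit theorem or a rate function.

Our results have three limits. First, the norm condition of~\cite{AM} also admits spin glasses with the Sherrington--Kirkpatrick scaling, where $g$ grows with $n$, and we do not answer their question for those models. Second, the exponential dependence on $t$ is necessary under Assumption~\ref{ass}, but we do not expect it to be sharp on a fixed lattice with short-range interactions. Third, our large deviation statement concerns only a neighborhood of the mean.

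\section{Proof of Main Results}
Section~\ref{sec:zero} proves the zero-free theorem, and Section~\ref{sec:cumulants} derives the limit theorems from it. Section~\ref{sec:conc} proves concentration of measure, and Section~\ref{sec:apps} contains the applications.

Several of the tools are borrowed. Discarding the terms of a generator that commute with a given derivative is the usual first step towards a Lieb--Robinson bound~\cite{LR,NVZ}. Bounds on multiple commutators in lattice geometries appear in~\cite{BP,MYLZ}. The expansion over sequences of overlapping terms in Lemma~\ref{lem:initial} goes back to Robinson~\cite{Rob}; it is used in~\cite{KLMM} to move a derivative past a Glauber semigroup. Paying for a derivative by shrinking a radius is the device of the abstract Cauchy--Kovalevskaya theorem~\cite{Nir}.

We use the following notation throughout. Fix $t$. Given $W_0\in\cA$, let $W_r$ solve
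\begin{equation}\label{eq:heis}
\dot W_r=\cL(t-r)W_r,\qquad 0\le r\le t.
\end{equation}
Then $\omega_{t-r}(W_r)$ is constant in $r$, so
\begin{equation}\label{eq:dual}
\omega_t(W_0)=\omega_0(W_t).
\end{equation}
We usually omit time arguments. Expanding both sides verifies the product rule
\begin{equation}\label{eq:product}
\cL_a(XY)=\cL_a(X)Y+X\cL_a(Y)+[L_a^*,X][Y,L_a].
\end{equation}
Let $\tau_j(X)=\int u^*Xu\,du$, the average over Haar distributed unitaries at site $j$, and let $\tau_S=\prod_{j\in S}\tau_j$. Then $\tau_SX$ is supported on the complement of $S$. Let $E_j:\cA\to\cA$ take the partial expectation of site $j$ in the $j$th factor of $\omega_0$, leaving the identity at that site. Both $\tau_j$ and $E_j$ are unital, completely positive and supported on $\{j\}$, and $\omega_0\circ E_j=\omega_0$.

\subsection{The zero-free disc}\label{sec:zero}
\begin{theorem}\label{thm:zero}
Under Assumption~\ref{ass}, for every $t\ge0$, every extensive $k$-body observable $A$ and every complex $s$ with $|s|\le R(t)$, we have $\omega_t(e^{sA})\neq0$.
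\end{theorem}
\begin{proof}
A \emph{derivative on} $T\subseteq[n]$ is a map $\partial=\prod_{j\in T}[u_j,\cdot\,]$, where $u_j$ is supported on $\{j\}$ and $\|u_j\|\le1$. Its factors commute. Let $|X|_T$ be the maximum of $\|\partial X\|$ over all derivatives on $T$, so that $|X|_\emptyset=\|X\|$. For $y>0$ define
\[
\|X\|_y=\sum_{T\subseteq[n]}y^{|T|}|X|_T,\qquad
\|X\|_{y,j}=\sum_{T\ni j}y^{|T|-1}|X|_T,\qquad
\|X\|_y'=\sum_{j}\|X\|_{y,j}.
\]
Note that $\|X\|_y'=\frac{d}{dy}\|X\|_y$, and that this vanishes only if $X$ is a multiple of $I$. We always take $y\le y_0:=1/(2k)$.

\begin{lemma}\label{lem:norm}
Let $0<y\le y_0$ and $|S|\le k$.
\begin{enumerate}
\item[(i)] $\|XY\|_y\le\|X\|_y\|Y\|_y$ for all $X,Y\in\cA$.
\item[(ii)] If $V$ is supported on $S$, then $\|V\|_y\le3\|V\|$.
\item[(iii)] If $\Phi$ is supported on $S$ and $\Phi(I)=0$, then
\[
\|\Phi X\|_y\le3\|\Phi\|\sum_{j\in S}\|X\|_{y,j},\qquad
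\sum_{T:\,T\cap S\ne\emptyset}y^{|T|}|\Phi X|_T\le4ky\,\|\Phi\|\sum_{j\in S}\|X\|_{y,j}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The Leibniz rule gives $|XY|_T\le\sum_{T'\subseteq T}|X|_{T'}|Y|_{T\setminus T'}$, and (i) follows. In (ii), $|V|_T$ vanishes unless $T\subseteq S$, and is at most $2^{|T|}\|V\|$. So $\|V\|_y\le(1+2y)^k\|V\|\le e\|V\|$.

For (iii), any $Y\in\cA$ satisfies $\Phi(\tau_SY)=\Phi(I)\tau_SY=0$ and $\|Y-\tau_jY\|\le|Y|_{\{j\}}$. By telescoping,
\[
\|\Phi Y\|\le\|\Phi\|\,\|Y-\tau_SY\|\le\|\Phi\|\sum_{j\in S}|Y|_{\{j\}}.
\]
The factors of a derivative at sites outside $S$ commute with $\Phi$, and each remaining factor has norm at most $2$. Hence
\[
|\Phi X|_T\le2^{|T\cap S|}\,\|\Phi\|\sum_{j\in S}|X|_{(T\setminus S)\cup\{j\}}.
\]
Multiply by $y^{|T|}$ and sum separately over $T\setminus S$ and $T\cap S$. For each $j$, the first sum is at most $\|X\|_{y,j}$. The second is at most $(1+2y)^k\le3$. If $T\cap S$ must be nonempty, it is at most $e^{2ky}-1\le4ky$.
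\end{proof}

For invertible $W$ define the logarithmic derivative
\[
C_V=C_V(W)=[V,W]W^{-1}=V-WVW^{-1}.
\]
Let $\ell_y(W)$ be the maximum of $\|C_V(W)\|_y$ over all $V$ that are supported on at most $k$ sites and have $\|V\|\le1$. The next three lemmas show that $\ell$ starts small, that it stays small, and that this excludes a zero.

\begin{lemma}\label{lem:initial}
If $A$ is an extensive $k$-body observable and $|s|\le1/(12k)$, then $\ell_{y_0}(e^{sA})\le36k|s|$.
\end{lemma}
\begin{proof}
For $V$ as above,
\[
e^{sA}Ve^{-sA}-V=\sum_{m\ge1}\frac{s^m}{m!}\sum_{b_1,\dots,b_m}[A_{b_m},[\dots,[A_{b_1},V]\dots]].
\]
A term vanishes unless each $S_{b_i}$ meets the union of the supports of $V,A_{b_1},\dots,A_{b_{i-1}}$. That union has at most $ik$ sites. So the sum of $\prod_i\|A_{b_i}\|$ over the surviving sequences is at most $k^mm!$. By Lemma~\ref{lem:norm}(i) and (ii), each nested commutator has $y_0$-norm at most $2^m3^{m+1}\prod_i\|A_{b_i}\|$. The total is at most $3\sum_{m\ge1}(6k|s|)^m\le36k|s|$.
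\end{proof}

\begin{lemma}\label{lem:flow}
Let $y(r)=y_0e^{-14\gamma r}$. Suppose $W_0$ is invertible and $\ell_{y_0}(W_0)\le\frac{1}{20}y_0e^{-46\gamma t}$. Then for all $r\in[0,t]$ the solution $W_r$ of \eqref{eq:heis} is invertible, and $\ell_{y(r)}(W_r)\le y(r)/20$.
\end{lemma}
\begin{proof}
Write $\ell(r)=\ell_{y(r)}(W_r)$. This is continuous wherever $W_r$ is invertible. We first work on an initial interval on which $W_r$ is invertible and $\ell(r)\le y(r)$.

Put $M_a=\cL_a(W)W^{-1}$. Since $\cL_a(W)=i[h_a,W]-L_a^*[L_a,W]+\frac12[L_a^*L_a,W]$, we have
\begin{equation}\label{eq:M}
M_a=iC_{h_a}-L_a^*C_{L_a}+\tfrac12C_{L_a^*L_a},\qquad\text{so}\qquad\|M_a\|_y\le4J_a\ell.
\end{equation}
Fix $V$ with $\|V\|\le1$, supported on a set $S$ of at most $k$ sites, and let $C=C_V(W_r)$. Call $a$ \emph{near} if $S_a\cap S\neq\emptyset$, and \emph{far} otherwise. Differentiating $CW=[V,W]$ gives
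\[
\dot CW=\sum_a\big([V,\cL_aW]-C\,\cL_aW\big).
\]
For far $a$ we have $[V,\cL_aW]=\cL_a(CW)$. By \eqref{eq:product}, the summand then equals $(\cL_aC-[L_a^*,C]\,C_{L_a})W$. For near $a$ the summand is $[V,M_aW]-CM_aW=[V-C,M_a]W$. Therefore
\begin{equation}\label{eq:C}
\dot C=\sum_{a\text{ far}}\cL_aC+F,\qquad
F=-\sum_{a\text{ far}}[L_a^*,C]\,C_{L_a}+\sum_{a\text{ near}}[V-C,M_a].
\end{equation}
Lemma~\ref{lem:norm}, with $\Phi=[L_a^*,\cdot\,]$, gives
\[
\|[L_a^*,C]\,C_{L_a}\|_y\le6\|L_a\|^2\ell\sum_{j\in S_a}\|C\|_{y,j}.
\]
Also $\|V-C\|_y\le3+\ell\le4$, and the near terms have total strength at most $\gamma$. With \eqref{eq:M}, this yields
\begin{equation}\label{eq:F}
\|F\|_y\le6g\ell\,\|C\|_y'+32\gamma\ell.
\end{equation}

Apply a fixed derivative $\partial$ on $T$ to \eqref{eq:C}. The far terms with $S_a\cap T=\emptyset$ commute with $\partial$, and they generate contractions. Use Duhamel's formula with all other terms as the source, and then maximize over $\partial$. For $r<r'$ this gives
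\[
|C(r')|_T\le|C(r)|_T+\int_r^{r'}\Big(\sum_{a:\,S_a\cap T\neq\emptyset}|\cL_aC|_T+|F|_T\Big).
\]
The function $|C(\cdot)|_T$ is locally Lipschitz, so its derivative is bounded by the integrand almost everywhere. By the second estimate of Lemma~\ref{lem:norm}(iii),
\[
\sum_Ty^{|T|}\sum_{a:\,S_a\cap T\ne\emptyset}|\cL_aC|_T\le\sum_a8kyJ_a\sum_{j\in S_a}\|C\|_{y,j}\le8\gamma y\,\|C\|_y'.
\]
Combining this with \eqref{eq:F}, $\ell\le y$ and $\dot y=-14\gamma y$, we obtain almost everywhere
\[
\frac{d}{dr}\|C(r)\|_{y(r)}\le(\dot y+8\gamma y+6g\ell)\,\|C\|_y'+32\gamma\ell\le32\gamma\ell.
\]
Integrating and maximizing over $V$ gives $\ell(r)\le\ell(0)+32\gamma\int_0^r\ell$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:boot}
\ell(r)\le\ell(0)e^{32\gamma r}\le y(r)/20.
\end{equation}

It remains to see that the interval can be taken to be $[0,t]$. On it, $\dot W=(\sum_aM_a)W$ with $\|\sum_aM_a\|\le4ng$. By Liouville's formula $|\det W|$ is bounded below, so $W$ is still invertible at the right endpoint. By continuity, \eqref{eq:boot} holds there too. Both conditions defining the interval then persist beyond that endpoint, unless it equals $t$.
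\end{proof}

\begin{lemma}\label{lem:static}
Let $0<y\le y_0$. If $W$ is invertible and $\ell_y(W)\le y/20$, then $\omega_0(W)\neq0$.
\end{lemma}
\begin{proof}
Let $D_j=\mathrm{id}-E_j$ and $K_j=\int u^*C_u(W)\,du$, where the integral is over unitaries at site $j$. Then
\[
(I-K_j)W=\tau_jW,\qquad\|K_j\|_y\le3\ell_y(W).
\]
Since $\tau_jW$ acts trivially at $j$, every $X$ satisfies $E_j\big((D_jX)\,\tau_jW\big)=(E_jD_jX)\,\tau_jW=0$. Hence the functional $\psi(X)=\omega_0(XW)$ vanishes on the range of the linear map
\[
\cG X=\sum_j(D_jX)(I-K_j).
\]
This functional is nonzero, because $\psi(W^{-1})=1$.

Suppose that $\psi(I)=\omega_0(W)=0$. Since $\cG I=0$, the map $\cG$ induces a map on $\cA/\mathbb CI$, and the existence of $\psi$ shows that the induced map is not surjective. The space has finite dimension, so the induced map is not injective either. Thus there is $X\notin\mathbb CI$ with $\cG X\in\mathbb CI$.

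Put $F=\sum_j(D_jX)K_j$, and let $\partial$ be a derivative on a nonempty set $T$. We have $\partial E_j=0$ for $j\in T$, and $\partial E_j=E_j\partial$ for $j\notin T$. So the equation $\partial\cG X=0$ reads
\[
n\,\partial X-\sum_{j\notin T}E_j\partial X=\partial F.
\]
Each $E_j$ is a contraction, and hence $|T|\,|X|_T\le|F|_T$. Multiply by $y^{|T|}$, sum over $T$, and apply Lemma~\ref{lem:norm} with $\|D_j\|\le2$:
\[
y\|X\|_y'\le\|F\|_y\le\sum_j6\|X\|_{y,j}\cdot3\ell_y(W)\le\tfrac{9}{10}\,y\|X\|_y'.
\]
This forces $\|X\|_y'=0$, contradicting $X\notin\mathbb CI$.
\end{proof}

To finish the proof, take $W_0=e^{sA}$ with $|s|\le R$. Lemma~\ref{lem:initial} gives
\[
\ell_{y_0}(W_0)\le\frac{36}{1500k}e^{-46\gamma t}\le\frac{y_0}{20}e^{-46\gamma t}.
\]
Lemmas~\ref{lem:flow} and~\ref{lem:static} then show that $\omega_0(W_t)\ne0$. By \eqref{eq:dual}, this is the claim.
\end{proof}

\subsection{Cumulants and the Berry--Esseen theorem}\label{sec:cumulants}
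Passing from a zero-free disc to limit theorems is classical, see e.g.~\cite{Bryc}. We include the argument to record the constants.

\begin{theorem}\label{thm:cumulants}
Under Assumption~\ref{ass}, let $A$ be an extensive $k$-body observable with cumulants $\kappa_m$ in the state $\omega_t$. Then:
\begin{enumerate}
\item[(i)] $|\kappa_m|\le2n\,m!\,R^{1-m}$ for all $m\ge1$.
\item[(ii)] $\Pr[\,|A-\kappa_1|\ge x\,]\le2e^{-Rx^2/(16n)}$ for all $x\ge0$.
\item[(iii)] If $\sigma^2=\kappa_2>0$ and $Z$ is a standard Gaussian, then
\[
\sup_x\big|\Pr[A-\kappa_1\le\sigma x]-\Pr[Z\le x]\big|\le\frac{60\,n}{R^2\sigma^3}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:zero}, $\Lambda(s)=\log\omega_t(e^{sA})=\sum_{m\ge1}\kappa_ms^m/m!$ is analytic near the closed disc of radius $R$. On that disc, $\operatorname{Re}\Lambda\le nR$. Carath\'eodory's inequality states that an analytic function on this disc which vanishes at $0$ and has real part at most $M$ has $m$th Taylor coefficient at most $2M/R^m$ in modulus. This gives (i).

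For real $|s|\le R/2$, (i) implies $\Lambda(s)-\kappa_1s\le4ns^2/R$. For $x\le2n$, Markov's inequality with $s=\pm xR/(8n)$ proves (ii). For $x>2n$ the probability is zero.

For (iii), let $\varphi$ be the characteristic function of $(A-\kappa_1)/\sigma$. Put $\eta=4n/(R^2\sigma^3)$ and $\xi_0=1/(4\eta)$. By (i) we have $\sigma^2\le4n/R$, and so $\xi_0\le R\sigma/4$. For $|\xi|\le\xi_0$, summing (i) over $m\ge3$ gives
\[
|\log\varphi(\xi)+\xi^2/2|\le\eta|\xi|^3\le\xi^2/4.
\]
Hence $|\varphi(\xi)-e^{-\xi^2/2}|\le\eta|\xi|^3e^{-\xi^2/4}$. Esseen's smoothing inequality~\cite[Section XVI.3]{Feller} bounds the left side of (iii) by
\[
\frac1\pi\int_{-\xi_0}^{\xi_0}\frac{|\varphi(\xi)-e^{-\xi^2/2}|}{|\xi|}\,d\xi+\frac{24}{\pi\sqrt{2\pi}\,\xi_0}
\le\Big(\frac4{\sqrt\pi}+\frac{96}{\pi\sqrt{2\pi}}\Big)\eta\le15\eta.\qedhere
\]
\end{proof}

\subsection{Concentration of measure}\label{sec:conc}
A general Lipschitz function has no useful bounds on its higher derivatives. For real $s$, however, the weight $e^{sf}$ is positive, and the operator order lets us work with first derivatives alone. For classical spin-flip dynamics, preservation of Gaussian concentration was proved in~\cite{CCR}.

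\begin{theorem}\label{thm:conc}
Under Assumption~\ref{ass}, for every $t\ge0$, every $1$-Lipschitz $f$ and every real $s$,
\begin{equation}\label{eq:mgf}
\log\E_{\mu_t}e^{s(f-\E_{\mu_t}f)}\le vns^2.
\end{equation}
Consequently $\mu_t(|f-\E_{\mu_t}f|\ge x)\le2e^{-x^2/(4vn)}$ for all $x\ge0$.
\end{theorem}
\begin{proof}
For positive definite $W$, let $\eps(W)$ be the least $\eps\ge0$ such that $u^*Wu\le e^{\eps}W$ for every single-site unitary $u$. This is continuous in $W$. Replacing $u$ by $u^*$ gives $u^*Wu\ge e^{-\eps}W$ as well. Averaging at one site after another, we get
\begin{equation}\label{eq:sandwich}
e^{-|S|\eps(W)}W\le\tau_SW\le e^{|S|\eps(W)}W.
\end{equation}

\begin{lemma}\label{lem:local}
Suppose $\eps(W)\le\eps\le1/(2k)$. If $\Phi$ is supported on a set $S$ of at most $k$ sites and $\Phi(I)=0$, then
\[
\|W^{-1/2}\Phi(W)W^{-1/2}\|\le3k\eps\|\Phi\|.
\]
\end{lemma}
\begin{proof}
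Let $\bar W=\tau_SW$, and write $W=\bar W^{1/2}(I+B)\bar W^{1/2}$. By \eqref{eq:sandwich}, $\|B\|\le e^{k\eps}-1$ and $\|W^{-1/2}\bar W^{1/2}\|^2\le e^{k\eps}$. Since $\bar W$ acts trivially on $S$, we have $\Phi(W)=\bar W^{1/2}\Phi(B)\bar W^{1/2}$. Finally, $e^x(e^x-1)\le3x$ for $0\le x\le1/2$.
\end{proof}

\begin{lemma}\label{lem:order}
Suppose $W_0$ is positive definite and $\eps(W_0)\le\eps_0\le e^{-12\gamma t}/(4k)$. Then the solution of \eqref{eq:heis} satisfies $\eps(W_r)\le\eps_0e^{12\gamma r}$ on $[0,t]$, and
\begin{equation}\label{eq:drift}
\omega_0(\log W_t)\le\omega_t(\log W_0)+\tfrac32kn\,\eps_0^2e^{24\gamma t}.
\end{equation}
\end{lemma}
\begin{proof}
The evolution is unital and positive, so every $W_r$ is positive definite. Work on an initial interval where $\eps(r):=\eps(W_r)\le1/(2k)$. Fix a unitary $u$ at a site $j$. Split $\cL=\cL'+\cN$, where $\cN$ contains the terms with $j\in S_a$. By Lemma~\ref{lem:local},
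\[
-\beta W\le\cN W\le\beta W,\qquad\text{where }\beta(r)=6\gamma\eps(r).
\]
Let $\phi(r)=\eps_0+2\int_0^r\beta$ and $Y=e^{\phi}W-u^*Wu$. Then $Y(0)\ge0$. Since $\cL'$ commutes with conjugation by $u$,
\[
\dot Y=\cL'Y+2\beta e^\phi W+e^\phi\cN W-u^*(\cN W)u\ \ge\ \cL'Y+\beta Y.
\]
The evolution generated by $\cL'+\beta$ preserves positivity, so $Y\ge0$ by Duhamel's formula. As $u$ was arbitrary, $\eps(r)\le\eps_0+12\gamma\int_0^r\eps$. Hence $\eps(r)\le\eps_0e^{12\gamma r}\le1/(4k)$. By continuity, the interval extends to all of $[0,t]$.

To prove \eqref{eq:drift}, put $G=(W+z)^{-1}$ for $z\ge0$, and $N_a=[W,L_a]$. Apply \eqref{eq:product} to $G\,(W+z)=I$, using $[L_a^*,G]=-GN_a^*G$. This gives
\[
\cL_a(G)=-G\,\cL_a(W)\,G+GN_a^*GN_aG.
\]
Since $\log W=\int_0^\infty\big((1+z)^{-1}-G\big)\,dz$, it follows that
\[
\frac{d}{dr}\log W=\cL(\log W)+\sum_aQ_a,\qquad Q_a=\int_0^\infty GN_a^*GN_aG\,dz.
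\]
By $G\le W^{-1}$ and Lemma~\ref{lem:local}, we have $N_a^*GN_a\le(6k\eps\|L_a\|)^2\,W$. Also $\int_0^\infty GWG\,dz=I$. So $Q_a\le36k^2\eps^2J_aI$. Since $\sum_aJ_a\le ng$,
\[
\frac d{dr}\,\omega_{t-r}(\log W_r)=\sum_a\omega_{t-r}(Q_a)\le36k\gamma n\,\eps_0^2e^{24\gamma r}.
\]
Integrating gives \eqref{eq:drift}.
\end{proof}

\begin{lemma}\label{lem:jensen}
If $\eps(W)\le\eps\le1/2$, then $\log\omega_0(W)\le\omega_0(\log W)+5n\eps^2$.
\end{lemma}
\begin{proof}
Fix $j$, and let $W'=E_jW$ and $\Delta=W-W'$. Both $W$ and $W'$ lie between $e^{-\eps}\tau_jW$ and $e^\eps\tau_jW$. So $B=W'^{-1/2}WW'^{-1/2}$ has spectrum in $[e^{-2\eps},e^{2\eps}]$, and
\[
\Delta W^{-1}\Delta=W'^{1/2}(B-I)^2B^{-1}W'^{1/2}\le4\sinh^2(\eps)\,W'\le5\eps^2W'.
\]
With $G'=(W'+z)^{-1}$, the resolvent identity applied twice gives
\[
\log W-\log W'=\int_0^\infty G'\Delta G'\,dz-\int_0^\infty G'\Delta(W+z)^{-1}\Delta G'\,dz.
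\]
The map $E_j$ annihilates the first integral, since $G'$ acts trivially at $j$ and $E_j\Delta=0$. The second integral is at most $5\eps^2\int_0^\infty G'W'G'\,dz=5\eps^2I$. Thus
\[
\omega_0(\log E_jW)\le\omega_0(\log W)+5\eps^2.
\]
Moreover $\eps(E_jW)\le\eps$, because $E_j$ is positive, commutes with conjugations at other sites, and has output that acts trivially at $j$. We can therefore apply the inequality for $j=1,\dots,n$ in turn. The lemma follows from $E_n\cdots E_1W=\omega_0(W)I$.
\end{proof}

Now regard $f$ as a diagonal operator in the measurement basis, and let $W_0=e^{sf}$. For each site $j$, the function $\bar W=\min_{x_j}e^{sf}$ does not depend on $x_j$ and satisfies $\bar W\le W_0\le e^{|s|}\bar W$. Hence $\eps(W_0)\le|s|$. If $|s|\le s_0:=e^{-12\gamma t}/(4k)$, then \eqref{eq:dual} and Lemmas~\ref{lem:order} and~\ref{lem:jensen} give
\[
\log\E_{\mu_t}e^{sf}=\log\omega_0(W_t)\le s\,\E_{\mu_t}f+\big(5+\tfrac32k\big)ns^2e^{24\gamma t},
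\]
which implies \eqref{eq:mgf}. If $|s|>s_0$, we use $|f-\E_{\mu_t}f|\le n$. The left side of \eqref{eq:mgf} is then at most $n|s|\le ns^2/s_0\le vns^2$. The tail bound follows from Markov's inequality.
\end{proof}

\subsection{Application to quenches and annealing}\label{sec:apps}
\begin{corollary}\label{cor:ldp}
For a translation invariant quench and every $t\ge0$, the functions $\lambda_N(s)=N^{-d}\log\omega_t^N(e^{sA_N})$, normalized by $\lambda_N(0)=0$, converge locally uniformly in $|s|<R$ to an analytic function $\lambda$. If $\lambda''(0)>0$, $0<s<R$ and $x=\lambda'(s)$, then
\[
\lim_{N\to\infty}N^{-d}\log\Pr[A_N\ge xN^d]=\lambda(s)-sx.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:cumulants}(i), the $\lambda_N$ are locally uniformly bounded. By Vitali's theorem it suffices to prove convergence for real $s$ with $|s|<R$.

We first bound the effect of deleting terms in a finite system. Let $\cL'$, $\omega_t'$ and $A'$ result from deleting some of the $\cL_a$ and some of the $A_b$. Let $D$ be the sum of the deleted $J_a$ and $\|A_b\|$. We claim that
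\begin{equation}\label{eq:delete}
\big|\log\omega_t(e^{sA})-\log\omega_t'(e^{sA'})\big|\le(1+t)D.
\end{equation}
By Lemma~\ref{lem:initial}, $\|e^{-sA/2}ue^{sA/2}\|\le1+18k|s|$ for every single-site unitary $u$. So $W_0=e^{sA}$ has $\eps(W_0)\le36kR$. Lemmas~\ref{lem:order} and~\ref{lem:local} then give $-J_aW_r\le\cL_aW_r\le J_aW_r$. Consequently
\[
\Big|\frac d{dr}\,\omega'_{t-r}(W_r)\Big|=\big|\omega'_{t-r}\big((\cL-\cL')W_r\big)\big|\le D\,\omega'_{t-r}(W_r),
\]
and so $|\log\omega_t(e^{sA})-\log\omega_t'(e^{sA})|\le tD$. Next let $A_z=A'+z(A-A')$ for $0\le z\le1$. This is again an extensive $k$-body observable. Duhamel's formula gives
\[
\frac d{dz}e^{sA_z}=e^{sA_z/2}Be^{sA_z/2},\qquad B=s\int_{-1/2}^{1/2}e^{wsA_z}(A-A')e^{-wsA_z}\,dw.
\]
The operator $B$ is Hermitian. Applying Lemma~\ref{lem:initial} to each deleted term gives $\|B\|\le2|s|D\le D$. Thus $|\frac d{dz}\log\omega_t'(e^{sA_z})|\le D$, which completes the proof of \eqref{eq:delete}.

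Now pack the box of side $N$ with $\lfloor N/M\rfloor^d$ disjoint boxes of side $M$. Delete every term that is not supported in one of them. Let $\zeta(\rho)$ be the sum of $J_a$ and $\|A_b\|$ over the terms on $\mathbb Z^d$ whose support contains the origin and has $\ell^\infty$-diameter larger than $\rho$. By summability, $\zeta(\rho)\to0$ as $\rho\to\infty$. A deleted term has diameter larger than $\rho$, or contains an uncovered site, or contains a site within distance $\rho$ of the complement of its small box. Hence
\[
D/N^d\le\zeta(\rho)+(g+1)\big(dM/N+2d\rho/M\big).
\]
After the deletion the small boxes are independent, so $\log\omega_t'(e^{sA'})=\lfloor N/M\rfloor^dM^d\lambda_M(s)$. By \eqref{eq:delete} with $\rho=\sqrt M$,
\[
\limsup_{N\to\infty}|\lambda_N(s)-\lambda_M(s)|\le(1+t)\Big(\zeta(\sqrt M)+\frac{2d(g+1)}{\sqrt M}\Big).
\]
The right side tends to zero as $M\to\infty$. Therefore $\lambda_N(s)$ converges.

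The last assertion follows by the usual change of measure. The upper bound is Markov's inequality. For the lower bound, note that $\lambda$ is convex, analytic and not affine, so $\lambda'$ is strictly increasing on $(-R,R)$. Take $s<s'<R$, and tilt the law of $A_N$ by $e^{s'A_N}$. Under the tilted law, $A_N/N^d$ has mean $\lambda_N'(s')\to\lambda'(s')>x$ and variance $N^{-d}\lambda_N''(s')\to0$. Undoing the tilt gives
\[
\liminf_{N\to\infty} N^{-d}\log\Pr[A_N\ge xN^d]\ge\lambda(s')-s'\lambda'(s').
\]
Let $s'$ decrease to $s$.
\end{proof}

\begin{corollary}\label{cor:sets}
Under Assumption~\ref{ass}, if $U,U'\subseteq[q]^n$ are at Hamming distance at least $\delta n$, then $\mu_t(U)\mu_t(U')\le e^{-\delta^2n/(8v)}$.
\end{corollary}
\begin{proof}
Let $f$ be the Hamming distance to $U$. For $s\ge0$, \eqref{eq:mgf} gives
\[
\mu_t(U)\,\mu_t(U')\,e^{s\delta n}\le\E_{\mu_t}e^{-sf}\cdot\E_{\mu_t}e^{sf}\le e^{2vns^2}.
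\]
Take $s=\delta/(4v)$.
\end{proof}

\section{Some examples}\label{sec:examples}
We describe several systems covered by Assumption~\ref{ass}, and then show that the form of our bounds cannot be improved.

\paragraph{Long-range and dense interactions.}
Pair interactions on $\mathbb Z^d$ with $\|h_{ij}\|\le|i-j|^{-\alpha}$ have bounded strength per site for every $\alpha>d$. So do arbitrary all-to-all interactions with $\|h_{ij}\|\le1/n$, without any permutation symmetry, and bounded interactions on any graph of bounded degree. Dephasing and decay at bounded rates may be added in each case.

\paragraph{Annealing and layered evolutions.}
In Theorems~\ref{thm:zero}, \ref{thm:cumulants} and~\ref{thm:conc}, single-site Hamiltonian terms need not be counted in $g$. Passing to the interaction picture removes them, and conjugates the other terms, the observable and the measurement bases by product unitaries. A state $e^{iH_p}\cdots e^{iH_1}|\psi\rangle$, with $|\psi\rangle$ a product and each $H_l$ a $k$-body Hamiltonian of strength at most $g$ per site, is the case $t=p$. The terms of a layer need not commute. This gives Gaussian concentration for every constant $p$, and a tail $e^{-\Omega(\sqrt n)}$ for macroscopic deviations up to $p=(\log n)/(48\gamma)$.

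\paragraph{Special case: classical spin-flip dynamics.}
Consider a graph of maximum degree $\Delta$, and flip rates $0\le c_j(x)\le1$ that depend on $j$ and its neighbors. Take $L_j=X_j\sqrt{c_j}$, where $X_j$ flips spin $j$ and $c_j$ acts diagonally. On diagonal operators, $\cL$ is then the classical generator, and we may take $k=g=\Delta+1$. So Theorem~\ref{thm:zero} applies to Glauber dynamics at any temperature, started from any configuration or product measure.

\paragraph{Sharpness.}
The CNOT gate equals $e^{-i\pi P}$ for a two-qubit projection $P$. A layer of disjoint CNOT gates therefore takes time $\pi$ with $k=2$ and $g=1$. Starting from $|+\rangle|0\cdots0\rangle$, $m$ layers prepare a GHZ state on $2^m$ qubits. Take $n/2^m$ disjoint copies, and let $A$ be the sum of the Pauli $Z$ operators. At time $t=\pi m$,
\[
\omega_t(e^{sA})=\cosh(2^ms)^{\,n/2^m}.
\]
This vanishes at $s=\frac{i\pi}2\,2^{-t/\pi}$, and the variance of $A$ is $2^{t/\pi}n$. So $R(t)$ must decrease exponentially and $v(t)$ must grow exponentially, and concentration can fail entirely at a time of order $\log n$. We have not optimized the constants in the exponents. The Berry--Esseen rate $n^{-1/2}$ is already sharp at $t=0$, for the binomial law.

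\paragraph{Additional references.}
Cluster expansions for fluctuations in high-temperature equilibrium states are developed in~\cite{NR,KS}. For bosons in the mean-field regime, large deviation estimates for one-particle observables at all times were proved in~\cite{KRS}, using the structure of the fluctuations around the Hartree dynamics.

\begin{thebibliography}{99}
\bibitem{Ans} A.~Anshu. Concentration bounds for quantum states with finite correlation length on quantum spin lattice systems. \emph{New J. Phys.} 18, 2016. arXiv:1508.07873.
\bibitem{AM} A.~Anshu and T.~Metger. Concentration bounds for quantum states and limitations on the QAOA from polynomial approximations. \emph{Quantum} 7, 2023. arXiv:2209.02715.
\bibitem{BC} F.~G.~S.~L. Brand\~ao and M.~Cramer. Equivalence of statistical mechanical ensembles for non-critical quantum systems. arXiv:1502.03263, 2015.
\bibitem{BKKT} S.~Bravyi, A.~Kliesch, R.~Koenig and E.~Tang. Obstacles to variational quantum optimization from symmetry protection. \emph{Phys. Rev. Lett.} 125, 2020.
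\bibitem{BP} J.-B. Bru and W.~de Siqueira Pedra. Lieb--Robinson bounds for multi-commutators and applications to response theory. arXiv:1702.08869, 2017.
\bibitem{Bryc} W.~Bryc. A remark on the connection between the large deviation principle and the central limit theorem. \emph{Statist. Probab. Lett.} 18, 1993.
\bibitem{CCR} J.-R. Chazottes, P.~Collet and F.~Redig. Evolution of concentration under lattice spin-flip dynamics. \emph{J. Stat. Phys.} 184, 2021.
\bibitem{CBGAS} M.~Cramer, F.~G.~S.~L. Brand\~ao, M.~Gu\c t\u a, \'A.~M. Alhambra and M.~Scandi. A Berry--Esseen bound for quantum lattice systems. arXiv:2605.03829, 2026.
\bibitem{DMRF} G.~De Palma, M.~Marvian, C.~Rouz\'e and D.~Stilck Fran\c ca. Limitations of variational quantum algorithms: a quantum optimal transport approach. \emph{PRX Quantum} 4, 2023. arXiv:2204.03455.
\bibitem{EH} L.~Eldar and A.~W. Harrow. Local Hamiltonians whose ground states are hard to approximate. In \emph{FOCS}, 2017.
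\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Second edition, Wiley, 1971.
\bibitem{GV} D.~Goderis and P.~Vets. Central limit theorem for mixing quantum systems and the CCR-algebra of fluctuations. \emph{Comm. Math. Phys.} 122, 1989.
\bibitem{HMH} M.~Hartmann, G.~Mahler and O.~Hess. Gaussian quantum fluctuations in interacting many particle systems. \emph{Lett. Math. Phys.} 68, 2004.
\bibitem{KRS} K.~Kirkpatrick, S.~Rademacher and B.~Schlein. A large deviation principle in many-body quantum dynamics. \emph{Ann. Henri Poincar\'e} 22, 2021.
\bibitem{KLMM} F.~Koehler, N.~Lifshitz, D.~Minzer and E.~Mossel. Influences in mixing measures. arXiv preprint, 2023.
\bibitem{Kuw} T.~Kuwahara. Exponential bound on information spreading induced by quantum many-body dynamics with long-range interactions. \emph{New J. Phys.} 18, 2016.
\bibitem{KS} T.~Kuwahara and K.~Saito. Gaussian concentration bound and ensemble equivalence in generic quantum many-body systems including long-range interactions. \emph{Ann. Phys.} 421, 2020.
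\bibitem{LR} E.~H. Lieb and D.~W. Robinson. The finite group velocity of quantum spin systems. \emph{Comm. Math. Phys.} 28, 1972.
\bibitem{MYLZ} B.~T. McDonough, C.~Yin, A.~Lucas and C.~Zhang. Lieb--Robinson bounds with exponential-in-volume tails. arXiv:2502.02652, 2025.
\bibitem{MKB} A.~H. Moosavian, S.~S. Kahani and S.~Beigi. Limits of short-time evolution of local Hamiltonians. \emph{Quantum} 6, 2022. arXiv:2104.12808.
\bibitem{NVZ} B.~Nachtergaele, A.~Vershynina and V.~A. Zagrebnov. Lieb--Robinson bounds and existence of the thermodynamic limit for a class of irreversible quantum dynamics. \emph{Contemp. Math.} 552, 2011.
\bibitem{NR} K.~Neto\v cn\'y and F.~Redig. Large deviations for quantum spin systems. \emph{J. Stat. Phys.} 117, 2004.
\bibitem{Nir} L.~Nirenberg. An abstract form of the nonlinear Cauchy--Kowalewski theorem. \emph{J. Differential Geom.} 6, 1972.
\bibitem{Rob} D.~W. Robinson. Statistical mechanics of quantum spin systems II. \emph{Comm. Math. Phys.} 7, 1968.
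\bibitem{WA} D.~S. Wild and \'A.~M. Alhambra. Classical simulation of short-time quantum dynamics. \emph{PRX Quantum} 4, 2023. arXiv:2210.11490.
\end{thebibliography}

\end{document}
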